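\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tS}{\widetilde{\Sigma}}

\title{Covering 4-connected graphs on surfaces with few paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tutte proved that 4-connected planar graphs are Hamiltonian. On a surface of Euler genus $g$, as many as $g-2$ vertex-disjoint paths may be needed to cover a 4-connected graph. We prove that $32g$ paths always suffice, with no assumption on the embedding. If the face-width is at least $30000g^2$, then the graph also has a spanning tree of maximum degree 3 with at most $96g$ leaves. This proves a conjecture of Mohar; earlier bounds on the number of leaves grew linearly with the number of vertices. The numbers of paths and leaves are optimal up to a constant factor. The proof carries the substitution argument for planar Tutte paths over to surfaces with boundary, in such a way that new paths are created only when the topology becomes simpler.
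\end{abstract}

\section{Introduction}

A graph without a Hamiltonian path may still be close to having one. Two standard measures of closeness are the number of vertex-disjoint paths needed to cover the vertices, and the least number of leaves in a spanning tree. For planar graphs, connectivity four makes both as small as possible.

\begin{theorem}[\cite{Tutte56}]\label{thm:tutte}
Every 4-connected planar graph has a Hamiltonian cycle.
\end{theorem}

The same holds in the projective plane \cite{TY94}, and 4-connected toroidal graphs have Hamiltonian paths \cite{TYZ05}. On surfaces of larger genus there is a well-known obstruction. Take a quadrangulation with $s$ vertices of a surface of Euler genus $g$, and insert a vertex of degree four into every face. The $s+g-2$ new vertices are pairwise non-adjacent, so at least $g-2$ disjoint paths are needed to cover the graph. Such graphs can be 4-connected and have arbitrarily large face-width. Ellingham \cite{Ell96} surveys the area.

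The known upper bounds are far from this example. A 4-connected graph of large face-width has a \emph{binary spanning tree}, i.e., one of maximum degree at most 3. This was shown by Ellingham and Gao \cite{EG94} for triangulations of orientable surfaces and by Yu \cite{Yu97} in general. B\"ohme, Mohar and Thomassen \cite{BMT02} showed that the tree can be chosen with at most $\varepsilon n$ vertices of degree 3, where $n$ is the number of vertices and the face-width is large in terms of $g$ and $\varepsilon$. They also covered every 4-connected graph of Euler genus $g$ by a bounded number of paths, but these paths may overlap. Ellingham and Kawarabayashi \cite{EK07} extended the bound $\varepsilon n$ to 2-connected spanning subgraphs of maximum degree 3. A conjecture attributed to Mohar (see \cite{EK07,OY11}) states that, for large face-width, there is a binary spanning tree with only $O(g)$ vertices of degree 3. We know of no earlier bound for general $g$ that is independent of $n$, either for this number or for the number of disjoint paths.

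In this paper we determine the order of magnitude of both numbers.

\begin{theorem}\label{thm:paths}
The vertices of every 4-connected graph of Euler genus $g\ge1$ can be covered by at most $32g$ vertex-disjoint paths.
\end{theorem}

\begin{theorem}\label{thm:tree}
Let $G$ be a 4-connected graph embedded in a closed surface of Euler genus $g\ge 1$ with face-width at least $30000g^2$. Then $G$ has a binary spanning tree with at most $96g$ leaves, and hence with fewer than $96g$ vertices of degree 3.
\end{theorem}

Our starting point is the construction of planar Tutte paths by Biedl and Kindermann \cite{BK19}. They split off a strip along one side of the graph and recurse in the large remainder. They then repair the strip by substituting paths through small pieces with four corners. This scheme descends from Tutte \cite{Tutte56}, Thomassen \cite{Tho83}, and Asano, Kikuchi and Saito \cite{AKS84}. It needs only the strip to be planar, and the remainder may have any genus. We therefore remove rings around a hole in the surface, all of which are covered by one spiralling path, until the hole comes close to itself across a handle or crosscap, or close to another hole. At that moment the surface can be simplified by a cut through at most three vertices, and only then do we pay for new paths. Thomas and Yu \cite{TY94} used a related induction in the projective plane.

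For Theorem~\ref{thm:tree} we use a second idea from \cite{BK19}, which goes back to Gao, Richter and Yu \cite{GR94,GRY95}: leftover parts can be attached without creating a vertex of degree 4 if they have distinct representatives.

\subsection{Preliminaries}

Graphs are finite and simple, except for their universal covers. Surfaces are compact and connected; see \cite{MT01} for background. The \emph{face-width} of an embedded graph is the least number of times that a non-contractible closed curve meets it. The \emph{neighbors} of a vertex set $U$ are the vertices outside $U$ that are adjacent to $U$; they form the set $N(U)$. A \emph{path system} is a set of vertex-disjoint paths, where a single vertex counts as a path.

\paragraph{Tutte paths.}
We use two planar results. Part (a) is due to Thomassen \cite{Tho83}, and part (b) is the Three Edge Lemma \cite{TY94,San96}.

\begin{theorem}\label{thm:planar}
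Let $J$ be a 2-connected plane graph with outer cycle $B$. There is a subgraph $P$ of each of the following kinds such that every component of $J-V(P)$ has at most three neighbors, and at most two if it contains a vertex of $B$:
\begin{enumerate}
\item[(a)] a path from $x$ to $y$ through $e$, for any given $x\in V(B)$, $y\in V(J)\setminus\{x\}$ and $e\in E(B)$;
\item[(b)] a cycle through any three given edges of $B$.
\end{enumerate}
\end{theorem}

\paragraph{Maps.}
A \emph{map} is a graph $H$ embedded in a surface $\Sigma$ with non-empty boundary, such that every boundary component is a cycle of $H$ and every face is an open disc. In particular, $H$ is connected. A vertex is \emph{exterior} if it lies on the boundary and \emph{interior} otherwise. The map is \emph{internally 4-connected} if every non-empty set of interior vertices has at least four neighbors. Put $\beta(H)=1-\chi(\Sigma)$. This number is non-negative, and it is zero only for the disc.

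Let $\tS$ be the universal cover of $\Sigma$ and $\tH$ the lift of $H$. The surface $\tS$ is planar. Unless $\Sigma$ is a disc, the boundary cycles lift to two-way infinite paths. A set of vertices of $\tH$ has at least as many neighbors as its projection, so $\tH$ is internally 4-connected whenever $H$ is.

\paragraph{Flaps and Tutte systems.}
A \emph{flap} is a finite connected vertex set $D$ of $\tH$ for which there is a boundary path $\sigma$, with at least one inner vertex, such that
\begin{itemize}
\item the exterior vertices of $D$ are exactly the inner vertices of $\sigma$, and
\item the neighbors of $D$ are exactly the two ends of $\sigma$.
\end{itemize}
A path system $\calP$ in $H$ is a \emph{Tutte system} if, after deleting all lifts of its vertices from $\tH$, every remaining component is a flap. We call these the \emph{flaps of $\calP$}. Each of them projects injectively to $H$, since it is finite and the fundamental group of $\Sigma$ is free. We say that a vertex of $\tH$ is on $\calP$ if its projection is.

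All our flaps arise in the following way.

\begin{lemma}\label{lem:flap}
Let $H$ be an internally 4-connected map, and let $P$ be obtained by applying Theorem~\ref{thm:planar} to a graph $J$ with outer cycle $B$. Suppose that every vertex $v$ of $J-V(P)$ is a vertex of $\tH$ with the same incident edges in $J$ as in $\tH$. Suppose also that $v$ is interior if $v\notin V(B)$, and that its two edges on $B$ are boundary edges of $\tH$ otherwise. Then every component of $J-V(P)$ is a flap.
\end{lemma}
\begin{proof}
A component that avoids $B$ would be a set of interior vertices with at most three neighbors. So each component $D$ meets $B$. Since $P$ contains an edge of $B$, the set $D$ contains the inner vertices of a subpath $\sigma$ of $B$ whose ends are distinct and on $P$. These ends are the only neighbors of $D$. A second such subpath would have the same ends. The two subpaths would then cover $B$ and leave no edge of $B$ for $P$.
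\end{proof}

\subsection{From closed surfaces to maps}

Put $\varphi(0)=0$ and $\varphi(\beta)=32\beta-16$ for $\beta\ge1$. The statement that we prove by induction is the following.

\begin{lemma}\label{lem:main}
Let $H$ be an internally 4-connected map, let $X$ be a set of exterior vertices, and let $x\in X$. Then $H$ has a Tutte system with at most $\varphi(\beta(H))+|X|$ paths that covers $X$ and in which $x$ is an end of a path.
\end{lemma}

Let us first deduce Theorem~\ref{thm:paths}. Embed $G$ in a surface of Euler genus $g$ so that all faces are discs. Choose a vertex $r$, and divide its edges into four non-empty groups of consecutive edges. Replace $r$ by a 4-cycle with one vertex for each group, and remove the open disc bounded by this cycle. The result is a map $H$ with $\beta(H)=g$.

This map is internally 4-connected. Indeed, let $U\subseteq V(G)\setminus\{r\}$ be non-empty. If $U$ misses at least four vertices of $G$, then it has at least four neighbors already in $G$. Otherwise $U$ misses $r$ and $j\le 2$ further vertices. These $j$ vertices are neighbors of $U$, and so are at least $4-j$ vertices of the 4-cycle.

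Apply Lemma~\ref{lem:main} with $X$ the vertex set of the 4-cycle. Every flap contains an exterior vertex, so there are no flaps, and $H$ is covered by at most $32g-12$ disjoint paths. Deleting $X$ increases their number by at most four. Adding $r$ as a path on its own proves Theorem~\ref{thm:paths}.

\section{Tutte systems in maps}\label{sec:main}

We first show that prescribed vertices are cheap.

\paragraph{The insertion trick.}
Let $\calP$ be a Tutte system, and let $y$ be an exterior vertex that is not on $\calP$. A lift of $y$ lies in a flap $D$, whose boundary path $\sigma$ has ends $s$ and $t$. Let $J$ consist of $D\cup\{s,t\}$, all edges incident with $D$, and an edge $st$ drawn around $D$, so that $\sigma+st$ is the outer cycle. Then $J$ is 2-connected, since a cut vertex would separate a set of interior vertices from this cycle.

Apply Theorem~\ref{thm:planar}(a) to get a path from $s$ to $t$ through an edge of $\sigma$ at the lift of $y$. Delete $s$ and $t$ from this path, and add its projection to $\calP$. By Lemma~\ref{lem:flap} the result is a Tutte system. It covers $y$, has one more path, and retains all old paths.

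\subsection{Proof of Lemma~\ref{lem:main}}

We use induction on $\beta(H)$ and, subject to this, on the number of vertices.

A \emph{short arc} is a curve that begins and ends at exterior vertices (possibly the same one), passes through at most one further vertex, which is interior, and otherwise runs inside faces. It is \emph{essential} if it is not homotopic, with its ends fixed, to a curve in the boundary of $\Sigma$.

\subsubsection{Case 1: $\Sigma$ is a disc}

Here $H=\tH$ is a plane graph, and it is 2-connected by internal 4-connectivity. Theorem~\ref{thm:planar}(a) and Lemma~\ref{lem:flap} give a Tutte system consisting of one path that starts at $x$. Apply the insertion trick to the uncovered vertices of $X$. This gives at most $|X|$ paths.

\subsubsection{Case 2: There is an essential short arc}

We may assume that the arc $\alpha$ is simple, except that its ends may coincide (Lemma~\ref{lem:simple}). Cut $\Sigma$ along $\alpha$. Each vertex on $\alpha$ is split into two \emph{copies}, or into three if it is both ends of $\alpha$. There are at most six copies in total. On each side of the cut, turn every piece of $\alpha$ between consecutive copies into a path with two new \emph{auxiliary} vertices.

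We obtain one or two maps. They are internally 4-connected, since their interior vertices were interior before, and splitting does not decrease the number of neighbors of a set of such vertices.

The cut increases the Euler characteristic by one. If there is one map, then its value of $\beta$ is $\beta(H)-1$. If there are two, then their values add up to $\beta(H)$, and both are positive since $\alpha$ is essential. In either case induction applies, and the values of $\varphi$ add up to at most $\varphi(\beta(H))-16$. In each map, prescribe all copies and all vertices of $X$ that are not on $\alpha$. The resulting Tutte systems have at most $\varphi(\beta(H))+|X|-10$ paths in total.

Now delete the copies, which adds at most six paths, and discard the auxiliary vertices. Add the at most three vertices of $\alpha$ as paths on their own. If $x$ is not an end of a path, delete one path edge at $x$. We have a path system in $H$ that covers $X$ and has at most $\varphi(\beta(H))+|X|$ paths.

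All copies were covered. So every flap in the cut maps either consists of auxiliary vertices, or has its boundary path on the old boundary. Flaps of the first kind disappear. The gluing map lifts to the universal covers and carries flaps of the second kind to flaps of $\tH$. Hence we have a Tutte system.

\subsubsection{Case 3: None of the above}

By the insertion trick we may assume that $X=\{x\}$. Let $C$ be the boundary cycle that contains $x$. By Lemma~\ref{lem:collar} there is a cycle $C_1$ of interior vertices such that $C$ and $C_1$ bound an annulus $A$, and every edge of $C_1$ lies on a face in $A$ that is incident with a vertex of $C$.

Removing $A\setminus C_1$ from $\Sigma$ leaves an internally 4-connected map $K$. It has fewer vertices than $H$, and $\beta(K)=\beta(H)$. Its universal cover is the part of $\tS$ above it. We will choose a vertex $x'$ on $C_1$, apply induction to $K$, and extend the path that ends at $x'$ until it ends at $x$.

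\paragraph{Bridges.}
Fix a lift of $A$ in $\tS$. It is a strip between a lift $L$ of $C$ and a lift $L_1$ of $C_1$. Order both paths from left to right, and let $\tau$ be the covering translation that moves the strip one period to the right. We also write $x$ for a fixed lift of $x$ on $L$, and $L[a,b]$ for the subpath from $a$ to $b$.

A \emph{bridge} is either an edge of the strip that is not in $L\cup L_1$ but has both ends there, or a component of the graph strictly inside the strip together with all its incident edges and their ends. From the midpoint of each edge of $L_1$, a curve runs through one face to a vertex of $L$. No bridge can cross such a curve. Hence every bridge is finite and has at most one vertex on $L_1$, which we call its \emph{top}.

The vertices on $L$ of a bridge with a top are its \emph{feet}. Every bridge with a top has a foot, by internal 4-connectivity, and some bridge has a top, since $H$ is connected. Planarity gives two facts.
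\begin{enumerate}
\item[(B1)] If two bridges have tops $u<u'$, then no foot of the first is to the right of a foot of the second.
\item[(B2)] No foot lies strictly between two vertices on $L$ of a bridge without a top.
\end{enumerate}

\paragraph{Choosing $x'$.}
Let $x'$ be the rightmost top of a bridge that has a foot strictly to the left of $x$. Let $a$ be the leftmost foot of a bridge with top $x'$. Let $b$ be the leftmost foot, of any bridge, that is neither to the left of $x$ nor to the left of a foot of a bridge with top $x'$. Then $a<x\le b$.

By (B1) and the choice of $x'$, a bridge with its top to the right of $x'$ has no foot to the left of $b$. In particular, $b\le\tau a$. Moreover:
\begin{itemize}
\item bridges with top $x'$ have their feet in $L[a,b]$;
\item bridges with top strictly between $x'$ and $\tau x'$ have their feet in $L[b,\tau a]$;
\item by (B2), each bridge without a top has a translate that is attached within $L[a,b]$ or within $L[b,\tau a]$.
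\end{itemize}
By induction, $K$ has a Tutte system $\calP$ with at most $\varphi(\beta(H))+1$ paths, one of which ends at the projection of $x'$.

\paragraph{The part between $a$ and $b$.}
Let $W$ consist of $L[a,b]$, the bridges with top $x'$, and the bridges without a top that are attached within $L[a,b]$. The inner vertices of $L[a,b]$ have all their edges in $W$. Add a new vertex $\omega$ adjacent to $a$ and $b$, drawing these two edges around $x'$. We get a plane graph $J$ whose outer cycle $B$ consists of $L[a,b]$ and $\omega$.

Suppose that one vertex $v$ separates a set $U$ from $B$, either in $J$ or in $J-x'$. Then $U\setminus\{x'\}$ consists of interior vertices of $\tH$ and has no neighbors other than $v$ and $x'$, so it is empty. Thus there are two possibilities.
\begin{itemize}
\item $J$ is 2-connected. Put $y=x'$.
\item $x'$ has a single neighbor $y$ in $J$, and $J-x'$ is 2-connected. Here $y\ne x$, because some bridge contains a path from $a$ to $x'$ that avoids $x$.
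\end{itemize}
Apply Theorem~\ref{thm:planar}(a), to $J$ or to $J-x'$ respectively, to get a path from $x$ to $y$ through the edge $a\omega$. In the second case append $x'$. This gives a path $Q_1$ from $x$ to $x'$. It contains both $a\omega$ and $\omega b$, since $\omega$ has degree two. By Lemma~\ref{lem:flap}, the components of $W-V(Q_1)$ are flaps of $\tH$.

\paragraph{The part between $b$ and $\tau a$.}
A \emph{piece} is a non-empty vertex set of one of the following kinds:
\begin{enumerate}
\item[(i)] the vertices outside $L$ of a bridge that has no top and is attached within $L[b,\tau a]$;
\item[(ii)] the vertices outside $L\cup L_1$ of a bridge whose top is on $\calP$ and strictly between $x'$ and $\tau x'$;
\item[(iii)] a flap of $\calP$ in the cover of $K$ whose boundary path lies in $L_1[x',\tau x']$, together with the vertices outside $L$ of all bridges whose top is in that flap.
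\end{enumerate}
Since $x'$ is on $\calP$, every flap of $\calP$ along $L_1$ has a translate as in (iii).

A piece is finite and connected, and it consists of interior vertices of $\tH$. It has at most two neighbors on $\calP$, and all its other neighbors are in $L[b,\tau a]$. By internal 4-connectivity it has at least two neighbors there. Its \emph{interval} is the shortest subpath of $L$ that contains them. By planarity any two intervals are nested or edge-disjoint.

Fix a maximal interval $L[c,d]$. Every piece $E$ with this interval gives a path from $c$ to $d$ that stays in the strip and has its inner vertices in $E$. The disc between this path and $L[c,d]$ contains no vertex of $\calP$. Every other piece with a neighbor strictly between $c$ and $d$ lies in this disc, and of any two pieces with interval $L[c,d]$, one lies in the disc of the other. Therefore at most one of the pieces with interval contained in $L[c,d]$ has neighbors on $\calP$. Also, the inner vertices of $L[c,d]$ have neighbors only in $L[c,d]$ and in these pieces.

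If there are two such neighbors on $\calP$, call them $u<v$; they are the ends of the boundary path of a flap along $L_1$. If there are fewer, use new isolated vertices for the missing ones. Let $J$ now consist of $L[c,d]$, the vertices $u,v$, the pieces just considered, and all edges incident with these pieces or with inner vertices of $L[c,d]$. This graph lies in the strip, except for at most one flap, which lies beyond $L_1[u,v]$. So we can add the edges $dv$, $vu$ and $uc$ in such a way that they form the outer cycle together with $L[c,d]$. The resulting graph is 2-connected, because every vertex off this cycle is interior and has all its edges in $J$.

By Theorem~\ref{thm:planar}(b) there is a cycle through the three added edges. Deleting $u$ and $v$ from it leaves a path from $c$ to $d$ in $\tH$ that avoids $\calP$. Substitute this path for $L[c,d]$. (This is the substitution made in Case 4b-3 of \cite{BK19}.) By Lemma~\ref{lem:flap}, the vertices of $J$ that are missed form flaps of $\tH$. Doing this for every maximal interval turns $L[b,\tau a]$ into a path $Q_2$ from $b$ to $\tau a$.

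\paragraph{Putting the parts together.}
The graph $W$, the path $L[b,\tau a]$ and the pieces project injectively to $H$, except that $a$ and $\tau a$ have the same image. Project $Q_1$, replacing its subpath $a\omega b$ by the projection of $Q_2$. If $b=\tau a$, this simply merges $a$ and $b$. We obtain a path from $x$ to the projection of $x'$ that meets $\calP$ only in its last vertex. Join it to the path of $\calP$ that ends there.

The number of paths is unchanged, and $x$ is now an end. An uncovered vertex has a lift either in one of the flaps found above, or in a flap of $\calP$ along a boundary cycle of $K$ other than $C_1$. Flaps of the latter kind contain no lift of a vertex of $C_1$, so they are also flaps of $\tH$. We thus have a Tutte system of $H$, and Lemma~\ref{lem:main} is proved. \qed

\section{Applications}

The main application of Theorem~\ref{thm:paths} is Theorem~\ref{thm:tree}, which we prove in Section~\ref{sec:trees}. Two others need no assumption on the face-width.

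\begin{corollary}\label{cor:app}
Every 4-connected graph with $n$ vertices and Euler genus $g\ge1$ has a spanning tree with at most $64g$ leaves, and a cycle of length at least $n/(80g)-1$.
\end{corollary}
\begin{proof}
Extend the paths of Theorem~\ref{thm:paths} to a spanning tree. Every leaf is an end of one of them. For the cycle, note that one of the paths has at least $n/(32g)$ vertices. Bondy and Locke \cite{BL81} proved that a 3-connected graph with a path of length $\ell$ has a cycle of length at least $2\ell/5$.
\end{proof}

A cycle of length $n/b(g)$, for some function $b$, was found in \cite{BMT02}. Corollary~\ref{cor:app} gives the correct order of growth of $b$. Indeed, $K_{4,g+2}$ has Euler genus $g$. For $g\geq 2$, replace each vertex on its side of size $g+2$ by a copy of a large 4-connected plane graph whose outer face is a quadrilateral, with one of the four edges at each corner. The result is 4-connected, and a cycle visits at most four of the copies.

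A tree with $\ell$ leaves can be covered by $\ell-1$ disjoint paths. So the example in the introduction shows that the numbers of leaves in Theorem~\ref{thm:tree} and Corollary~\ref{cor:app} are optimal up to a constant factor. The face-width in Theorem~\ref{thm:tree} cannot be replaced by an absolute constant \cite{AHL96}.

\section{Additional proof details}

Here we prove the topological facts used in Sections~\ref{sec:main} and~\ref{sec:trees}. We rely on two standard properties of simple closed curves \cite{Eps66}. A contractible one bounds a disc. A two-sided one that is homotopic to a non-zero power of a boundary circle, and is disjoint from it, bounds an annulus together with that circle.

\subsection{Simple arcs}

\begin{lemma}\label{lem:simple}
If a map has an essential short arc, then it has one that is simple except that its ends may coincide.
\end{lemma}
\begin{proof}
Faces are discs, so a passage through a face is determined up to homotopy by the two corners that it joins. If some essential short arc has only one passage, then it can be drawn simply. So assume that none has. Take an essential short arc with two passages, from $a$ to an interior vertex $v$ and from $v$ to $b$. If they use different faces, the arc can again be drawn simply.

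If they use the same face, append a passage in this face from the corner at $b$ to the corner at $a$. This passage is inessential, so the resulting curve is still essential. It is homotopic to a short arc whose two passages join one corner at $a$ to two corners at $v$. These passages can be drawn without crossing.
\end{proof}

\subsection{Existence of the annulus}

\begin{lemma}\label{lem:collar}
Let $H$ be a map on a surface other than the disc, with no essential short arc, and let $C$ be a boundary cycle. Then $C$ and some cycle $C_1$ of interior vertices bound an annulus in which every edge of $C_1$ lies on a face incident with a vertex of $C$.
\end{lemma}
\begin{proof}
Let $U$ be the union of the closed faces that are incident with a vertex of $C$. It meets no other boundary cycle, since an arc between different boundary cycles is essential.

Every closed curve in $U$ is homotopic to a walk along edges of these faces. Each such edge can be replaced by a detour through its face to a vertex of $C$ and back. So the curve is homotopic to a concatenation of short arcs, and therefore to a power of $C$.

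Let $U'$ be a regular neighborhood of $U$. Each of its boundary circles other than $C$ bounds a disc, or bounds an annulus with $C$. If all of them bounded discs, then $C$ would be the only boundary circle of $\Sigma$ and would generate its fundamental group. This happens only for the disc. So some boundary circle $\delta$ bounds an annulus with $C$, and this annulus contains $U$.

Within the annulus, consider the component of the complement of $U$ that contains $\delta$. Its frontier is a closed walk $C_1$ along edges of faces in $U$. It avoids $C$, because $U$ contains a neighborhood of $C$. A repeated vertex $v$ of $C_1$ would disconnect $U$. But every closed face in $U$ stays connected and meets $C$ after $v$ is removed. Hence $C_1$ is a cycle with the required properties.
\end{proof}

\subsection{Enclosing graphs in discs}

\begin{lemma}\label{lem:discs}
Let $\Psi$ be a graph embedded in a closed surface other than the sphere, with all cycles contractible. Then $\Psi$ is covered by pairwise disjoint closed discs, each bounded by a boundary circle of a thin neighborhood of one component of $\Psi$, and each containing that component.
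\end{lemma}
\begin{proof}
The neighborhood of a component is planar, since it contains neither a one-sided cycle nor two closed curves that cross exactly once. Each of its boundary circles bounds a disc. If none of these discs contained the component, the surface would be a sphere. Choose one that does, for each component. Any two chosen discs are nested or disjoint, again because the surface is not a sphere. Keep the maximal ones.
\end{proof}

\section{Finding binary spanning trees}\label{sec:trees}

We now prove Theorem~\ref{thm:tree}. It would suffice to join the paths of Theorem~\ref{thm:paths} into a tree by a matching, but a suitable matching need not be available. We will keep some of the paths and join those by a matching. The vertices of the other paths will lie in planar regions, where we cover them by new paths with distinct representatives.

In the next two lemmas, $G$ is a connected graph embedded in a closed surface other than the sphere, with all faces discs. Call a vertex set \emph{flat} if it induces a subgraph with no non-contractible cycle.

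\subsection{Representatives in flat sets}

\begin{lemma}\label{lem:small}
Let $S\subseteq V(G)$, and suppose that the face-width exceeds $3|S|$. Then $G-S$ has a component $B$ such that $(V(G)\setminus B)\cup N(S)$ is flat.
\end{lemma}
\begin{proof}
Let $\Psi$ be the subgraph induced by $S\cup N(S)$, together with one new vertex in every face incident with $S$, joined to all corners of that face at vertices of $S$. Choose one edge to $S$ from every vertex of $N(S)$, and extend the resulting $|S|$ stars to a maximal spanning forest of $\Psi$. A fundamental cycle of this forest contains at most three vertices of each star. After pushing its edges into adjacent faces, it meets $G$ at most $3|S|$ times, so it is contractible. Hence all cycles of $\Psi$ are contractible.

Take the discs of Lemma~\ref{lem:discs}. An edge of $G$ with both ends in the discs stays inside them, since otherwise its ends would be in $\Psi$ and it would itself belong to $\Psi$. So the vertices of $G$ in the discs form a flat set. It contains $S\cup N(S)$, and it is not all of $V(G)$.

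The complement of the discs is connected, so any two remaining vertices are joined by a curve that avoids $\Psi$. The edges that this curve meets have no end in $S$. In each face of $G$, the curve stays in one of the parts into which $\Psi$ divides that face, and the vertices outside $S$ on such a part form a connected walk. So the curve can be rerouted into $G-S$. Thus all remaining vertices lie in one component $B$ of $G-S$.
\end{proof}

\begin{lemma}\label{lem:rep}
Let $G$ be 4-connected, and let $Z\subseteq V(G)$ be such that $Z\cup N(Z)$ is flat. Then there is an injection $p\colon Z\to V(G)$ such that $p(w)$ is adjacent to $w$ for every $w\in Z$, and iterating $p$ from any vertex of $Z$ eventually leaves $Z$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:discs} to the subgraph induced by $Z\cup N(Z)$, and fix one of the discs. The part $G'$ of $G$ inside it is connected, and every edge that crosses its boundary leads to a vertex outside it. There is such a vertex, because $G$ is not contained in a disc. Put a new vertex at each crossing point, join these vertices in a cycle along the boundary, and join all of them to a new hub outside the disc. We get a planar graph consisting of $G'$, a wheel, and the edges between them.

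This graph is 4-connected. By Menger's theorem in $G$, every vertex of $G'$ has four paths to distinct rim vertices that share only their first vertex. So after deleting at most three vertices, each remaining vertex is connected to the rest of the wheel. The rest of the wheel is connected unless we deleted the hub and two rim vertices. In that case $G'$ is intact and adjacent to every remaining rim vertex.

By Theorem~\ref{thm:tutte} the graph has a Hamiltonian cycle. Orient it, and let $p(w)$ be the predecessor of $w$, for each $w\in Z$ in the disc. This is a vertex of $G'$, since all neighbors of $w$ are in the disc. Iterating $p$ leaves $Z$ because the cycle visits the wheel. Doing this in each of the disjoint discs gives the injection.
\end{proof}

\subsection{Connecting by a matching}

The next lemma is a variant of Haxell's condition for matchability \cite{Hax95}, and we use her alternating argument. More general results for matroids were proved topologically by Aharoni and Berger \cite{AB06}.

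\begin{lemma}\label{lem:match}
Let a vertex set be partitioned into classes, and let $E'$ be a set of edges, each joining two different classes. Then one of the following holds.
\begin{enumerate}
\item[(i)] Some matching in $E'$ becomes a spanning tree when every class is contracted.
\item[(ii)] The classes can be divided into $t\ge2$ non-empty groups such that some set of at most $3(t-2)$ vertices meets every edge of $E'$ between different groups.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that both fail. Consider the matchings in $E'$ that form a forest on the classes, and let $I$ be one of maximum size. Its forest has at least two components.

For a sequence $e_1,\dots,e_k$ of edges of $E'$, let $B_i$ be the set of edges of $I$ that share an end with $e_i$. Call the sequence \emph{valid} if, for each $i$,
\begin{itemize}
\item $e_i$ joins different components of the forest $I\setminus(B_1\cup\dots\cup B_{i-1})$,
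\item $e_i$ shares no end with $e_j$ or with an edge of $B_j$, for $j<i$, and
\item $B_i\ne\emptyset$ if $i<k$.
\end{itemize}
The sets $B_i$ are then pairwise disjoint. A valid sequence is \emph{complete} if $k\geq1$ and $B_k=\emptyset$.

Take a valid sequence that is not complete, possibly the empty one, and put $h=\sum_i|B_i|$. The forest $I\setminus\bigcup_i B_i$ has $t\ge h+2$ components. The edges $e_i$ and the edges in the sets $B_i$ have at most $\sum_i(2+|B_i|)\le 3h\le3(t-2)$ ends. Since (ii) fails, the sequence can be extended. As $h\le|I|$, it can be extended to a complete one.

Now choose $I$ and a complete sequence so that $(|B_1|,\dots,|B_k|)$ is lexicographically smallest. The set $I\cup\{e_k\}$ is a matching, so by maximality it contains a cycle on the classes. By validity this cycle uses an edge of some $B_i$ with $i<k$. Take the least such $i$ and an edge $f\in B_i$ on the cycle.

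The matching $I'=(I\setminus\{f\})\cup\{e_k\}$ also forms a forest and has maximum size. For $j\le i$, deleting $B_1\cup\dots\cup B_{j-1}$ from $I$ or from $I'$ leaves the same components, since the cycle avoids these sets. Moreover, $e_k$ shares no end with $e_1,\dots,e_i$. Hence $e_1,\dots,e_i$ is valid for $I'$, with the sets $B_1,\dots,B_{i-1},B_i\setminus\{f\}$. Completing it, if necessary, gives a lexicographically smaller vector, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}

Let $\calF$ be a path system that covers $G$ with $k\le32g$ paths. It exists by Theorem~\ref{thm:paths}, or by Theorem~\ref{thm:tutte} if $G$ is planar.

\paragraph{The main cluster.}
Call two paths of $\calF$ \emph{strongly adjacent} if $G$ has a matching of $3k$ edges between them. The \emph{clusters} are the connected components of this relation. If two paths are not strongly adjacent, then by K\H{o}nig's theorem fewer than $3k$ vertices meet all edges between them. Contracting the paths and applying Euler's formula shows that at most $3k+3g$ pairs of paths are joined by an edge. So all edges between different clusters are met by a set $S$ with
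\[
|S|\le 3k(3k+3g)\le 9504g^2 .
\]
The face-width exceeds $3|S|$. Let $B$ be the component of $G-S$ given by Lemma~\ref{lem:small}. It lies in a single cluster $\calP_0$.

Let $Z$ be the set of vertices on paths outside $\calP_0$. Then $Z\cap B=\emptyset$, and a vertex of $Z$ with a neighbor in $B$ belongs to $S$. Hence $Z\cup N(Z)\subseteq(V(G)\setminus B)\cup N(S)$, and this set is flat. Let $p$ be the injection from Lemma~\ref{lem:rep}.

\paragraph{Choosing the paths to keep.}
For $\calP_0\subseteq\calP\subseteq\calF$, let $V(\calP)$ be the set of vertices on paths of $\calP$. Its complement is contained in $Z$. Define the set of \emph{representatives}
\[
R(\calP)=\{\,p(w): w\notin V(\calP)\,\}\cap V(\calP).
\]
Choose $\calP$ so that $3|\calP|+|R(\calP)|$ is minimum, and write $R=R(\calP)$. Comparing with $\calF$ gives
\begin{equation}\label{eq:pot}
3|\calP|+|R|\le 3k .
\end{equation}

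Apply Lemma~\ref{lem:match} to the vertex set $V(\calP)$. One class is $V(\calP_0)$, and every path of $\calP\setminus\calP_0$ is a further class. Let $E'$ consist of the edges of $G$ between different classes that have no end in $R$.

Suppose that outcome (ii) holds, with $t$ groups and a set $Y$ of at most $3(t-2)$ vertices. Let $\calP'$ be the set of paths in the group that contains $\calP_0$. Then $|\calP'|\le|\calP|-(t-1)$. Consider $v=p(w)\in R(\calP')$, where $w\notin V(\calP')$. If $w\notin V(\calP)$, then $v\in R$. Otherwise the edge $vw$ joins different groups, so it has an end in $R\cup Y$. In both cases we can assign to $v$ a vertex of $\{v,w\}\cap(R\cup Y)$. This assignment is injective, because $p$ is injective, $v\in V(\calP')$ and $w\notin V(\calP')$. Therefore
\[
3|\calP'|+|R(\calP')|\le 3|\calP|-3(t-1)+|R|+3(t-2)<3|\calP|+|R|,
\]
a contradiction. So outcome (i) holds, and a matching $M$ that avoids $R$ joins the classes into a tree.

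\paragraph{Building the tree.}
Take a spanning tree of the strong adjacency relation on $\calP_0$. For each of its edges in turn, add to $M$ an edge of $G$ between the two paths that avoids $R$ and the ends of the edges already in $M$. By \eqref{eq:pot}, at most $|R|+2(|\calP|-1)<3k$ vertices are forbidden at any time. So one of the $3k$ disjoint edges between the two paths is available.

In the end $M$ is a matching of $|\calP|-1$ edges that avoids $R$, and together with $\calP$ it forms a tree on $V(\calP)$. Add the edge $wp(w)$ for every $w\notin V(\calP)$. Since iterating $p$ leads into $V(\calP)$, the result is a spanning tree of $G$.

By the injectivity of $p$, each vertex outside $V(\calP)$ has degree at most 2. Each vertex in $V(\calP)$ has at most one edge besides those of its path, and it has one only if it is in $R$ or is an end of an edge of $M$. So the tree is binary, and by \eqref{eq:pot} it has at most $|R|+2(|\calP|-1)\le3k-3$ vertices of degree 3. The number of leaves is larger by two, and so is less than $3k\le96g$. \qed

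\section{Outlook}

We showed that the number of disjoint paths needed to cover a 4-connected graph is at most linear in its Euler genus. For large face-width, the same bound holds for the number of leaves of a binary spanning tree. We made no attempt to optimize the constants. The examples need about $g$ paths. Do $g+O(1)$ paths always suffice? It would also be interesting to know how slowly the face-width in Theorem~\ref{thm:tree} can grow with $g$.

Our result does not extend to the 2-connected spanning subgraphs of Ellingham and Kawarabayashi \cite{EK07}. The paths that we construct are spirals, and making a spiral 2-connected may take one extra edge per turn. Does every 4-connected graph of large face-width have a 2-connected spanning subgraph of maximum degree 3 with $O(g)$ vertices of degree 3?

Finally, planar Tutte paths can be computed efficiently \cite{SS18,BK19}. Can the path system of Theorem~\ref{thm:paths} be found in linear time on every fixed surface?

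\end{document}
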